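\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Rem}[Th]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fu}{\mathfrak{u}(2)}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\de}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\title{Spinning sphalerons in the Weinberg-Salam theory}
\author{Claude}
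\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J50, 35Q60, 58E15, 70S15}
\keywords{Weinberg-Salam theory, sphalerons, spinning solitons, Gauss law, ground states}

\begin{document}

\begin{abstract}
We prove the existence of the electrically charged spinning sphalerons of the Weinberg-Salam theory, which were predicted numerically in 2008. If the Higgs mass is at least half the $W$ mass $m_W$, as it is in nature, there is an axially symmetric finite energy solution for every winding number $n$ and every frequency $0<|\omega|<m_W$. Its angular momentum and charge satisfy $J=nQ/e\neq0$. For a lighter Higgs boson the same holds in an explicit smaller interval of frequencies. Moreover the bound $m_W$ is optimal: above it, no stationary finite energy solution carries an electric field, whatever its symmetry.
\end{abstract}

\maketitle

\section{Introduction}

The electromagnetic and weak forces are described by the Weinberg-Salam gauge theory. Its bosonic fields are a Higgs doublet $\Phi:\R\times\R^3\to\CC^2$ and a gauge potential $A_\mu$, $\mu=0,\dots,3$, with values in $\mathfrak{su}(2)\oplus\mathfrak u(1)=\fu$. The coupling constants $g,g'>0$ enter through the invariant norm
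\[
|X|^2=\frac1{g^2}\tr(X_\circ^*X_\circ)+\frac1{2g'^2}|\tr X|^2,\qquad X\in\fu,
\]
where $X_\circ$ is the traceless part of $X$. Let $D_\mu=\de_\mu+A_\mu$ and $F_{\mu\nu}=[D_\mu,D_\nu]$, and let Greek indices be raised with $\diag(-1,1,1,1)$. The Lagrangian density is
\[
\mathcal L=-\frac12\langle F_{\mu\nu},F^{\mu\nu}\rangle-\langle D_\mu\Phi,D^\mu\Phi\rangle-V(\Phi),
\qquad V(\Phi)=\frac{m_H^2}{4}(|\Phi|^2-1)^2,
\]
where all scalar products are real and $m_H>0$ is the Higgs mass. The masses of the $W$ and $Z$ bosons and the unit of electric charge are given by
\[
m_W^2=\frac{g^2}2,\qquad m_Z^2=\frac{g^2+g'^2}2,\qquad \frac1{e^2}=\frac1{g^2}+\frac1{g'^2}.
\]
For $\xi\in\CC^2$ define $\xi\diamond\Phi\in\fu$ by $\langle\xi\diamond\Phi,X\rangle=\langle\xi,X\Phi\rangle$. Then the Euler-Lagrange equations read
\begin{equation}\label{WS}
D^\mu F_{\mu\nu}=D_\nu\Phi\diamond\Phi,\qquad
D^\mu D_\mu\Phi=\frac{m_H^2}2(|\Phi|^2-1)\Phi .
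\end{equation}

The best known localized solution of \eqref{WS} is the static {\em sphaleron} \cite{DHN,KM}, which governs the violation of baryon number at high temperature. For $g'=0$ it is spherically symmetric and its existence was proved in \cite{Bu}. For $g'>0$, or for higher winding numbers, it is only axially symmetric, see the computations in \cite{KK,KKB}.

Whether a sphaleron can rotate without radiating is a more delicate question. Negative results for a class of rotational excitations were obtained in \cite{VW}, while charged sphalerons were discussed perturbatively in \cite{SC}. Then Radu and Volkov \cite{RV}, and Kleihaus, Kunz and Lei{\ss}ner \cite{KKL}, found numerically stationary solutions whose angular momentum $J$ is proportional to their electric charge $Q$. It is suggested in \cite{RV} that they exist for all values of the couplings, that they form a family labelled by $J$, and that they cease to exist when their frequency exceeds $m_W$. Recent work on sphalerons and rotation, such as \cite{HKMR}, is numerical as well. To our knowledge none of these statements has been proved, even for small frequencies. The classical existence theorems for charged non-Abelian solutions \cite{SW,Ya} concern spherically symmetric dyons, which do not spin.

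In this paper we look for {\em stationary} solutions, that is, time independent fields with $A_0=-\Psi$. From now on $A$, $D$ and $F$ without indices denote spatial parts. System \eqref{WS} becomes
\begin{equation}\label{S}\tag{$\mathcal S$}
\begin{cases}
D^*D\Phi+\frac{m_H^2}2(|\Phi|^2-1)\Phi+\Psi^2\Phi=0,\\
D^*D\Psi+(\Psi\Phi)\diamond\Phi=0,\\
D^*F+D\Phi\diamond\Phi=[\Psi,D\Psi],
\end{cases}
\qquad\hbox{in }\R^3,
\end{equation}
whose second equation is the Gauss law. If $U=(A,\Phi)$, the energy is $E(U)+\cK_U(\Psi)$, where
\[
E(U)=\int\big(|F|^2+|D\Phi|^2+V(\Phi)\big),\qquad
\cK_U(\Psi)=\int\big(|D\Psi|^2+|\Psi\Phi|^2\big)
\]
and $|F|^2=\sum_{j<k}|F_{jk}|^2$. If $\cK_U(\Psi)<\infty$, then $\n\tr\Psi\in L^2$, so there is a unique $\omega\in\R$ with $\tr\Psi-i\omega\in L^6$. We call $\omega$ the {\em frequency} of $\Psi$: in a gauge where $A_0$ vanishes at infinity, the $W$ field oscillates there as $e^{-i\omega x_0}$. The charge $Q$ and the angular momentum $J$ are defined by
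\begin{equation}\label{QJ}
\begin{gathered}
-i\tr\Psi=\omega-\frac{eQ}{4\pi|x|}+O(|x|^{-2}),\\
J=-2\int\vartheta_j\big(\langle F_{0k},F_{jk}\rangle+\langle D_0\Phi,D_j\Phi\rangle\big),\qquad\vartheta=(-x_2,x_1,0).
\end{gathered}
\end{equation}

We impose the symmetries of the numerical solutions. Fix an integer $n\ge1$. Let $\Gamma\subset O(3)$ be generated by the rotations by an angle $\alpha$ about the $x_3$-axis, the reflection $x_3\mapsto-x_3$ and the reflection $x_2\mapsto-x_2$. Let $\varrho$ be the action of $\Gamma$ on $\CC^2$ in which these maps act, respectively, by
\[
\diag(e^{in\alpha},1),\qquad\diag(1,-1),\qquad\hbox{complex conjugation}.
\]
For $\gamma\in\Gamma$ we set
$\gamma\cdot U=\big(\varrho(\gamma)\,(\gamma^{-1})^*A\,\varrho(\gamma)^{-1},\ \varrho(\gamma)\,\Phi\circ\gamma^{-1}\big)$,
and we say that $U$ is {\em $n$-symmetric} if $\gamma\cdot U=U$ for all $\gamma$. This forces $\Phi(0)=0$ for continuous $\Phi$, and so it excludes the vacuum. Finally let
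\[
\omega_*=
\begin{cases}
m_W&\hbox{if }m_H\ge m_W/2,\\
2\sqrt{m_H(m_W-m_H)}&\hbox{if }m_H<m_W/2.
\end{cases}
\]
The measured ratio is $m_H/m_W\approx1.56$, so the physical theory falls in the first case.

We can now state the existence theorem.

\begin{Th}\label{Th1}
Let $g,g',m_H>0$, $n\ge1$ and $0<|\omega|<\omega_*$. Then \eqref{S} has a real analytic, $n$-symmetric, finite energy solution with frequency $\omega$, which minimizes the action $E(U)-\cK_U(\Psi)$ among all such solutions. The functions $|\Phi|-1$, $|D\Phi|$ and $|\Psi\Phi|$ decay exponentially, $|D\Psi|=O(|x|^{-2})$ and $|F|=O(|x|^{-3})$. The quantities in \eqref{QJ} are well defined and
\[
J=\frac{nQ}e\neq0 .
\]
\end{Th}

The angular momentum can be prescribed in place of the frequency.

\begin{Th}\label{Th2}
Let $g,g',m_H>0$ and $n\ge1$. There is $J_n>0$ such that, whenever $0<|J|<J_n$, system \eqref{S} has an $n$-symmetric finite energy solution with angular momentum $J$, charge $eJ/n$ and frequency $0<|\omega|<\omega_*$. It has least energy among the $n$-symmetric solutions with angular momentum $J$ and frequency in $(-m_W,m_W)$.
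\end{Th}

The action is strongly indefinite. Our starting point is the method used by d'Avenia, Mederski and Pomponio \cite{DMP} for vortices of Klein-Gordon-Maxwell-Proca systems, which develops that of Benci and Fortunato \cite{BF02,BF10}. There the electric and the azimuthal potentials are both determined by quadratic minimization problems, and a reduced functional is minimized in an axially symmetric class which is a natural constraint. We solve the Gauss law in this way and obtain a reduced functional $E-\omega^2K$. The magnetic potential is then minimized together with $\Phi$, since our symmetric class makes a Nehari constraint unnecessary. The parallel between the two potentials survives in the non-Abelian theory, and it gives $J=nQ/e$.

The main difficulty is to control $K$. In \cite{DMP} the corresponding term is at most $\|u\|_2^2$, $u$ being the charged scalar field, and it is absorbed by the mass term. Here the charged field is a component of $A$, it is not defined where $\Phi=0$, and its mass degenerates there. We compare the solution of the Gauss law with an explicit function of $\Phi$, whose electric energy density is bounded pointwise by the static one (Lemma \ref{le:S}). This gives both coercivity and weak lower semicontinuity for all $|\omega|<\omega_*$. A related pointwise positivity argument appears in \cite{HJSS} for ungauged isospinning solitons. Minimization with a fixed isotropy representation is a known source of Yang-Mills connections, see \cite{Ra,SS}.

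Our last result shows that the frequency cannot exceed $m_W$. It assumes no symmetry and no rate of decay.

\begin{Th}\label{Th3}
Let $g,g',m_H>0$. Every finite energy solution of \eqref{S} with frequency $|\omega|>m_W$ satisfies $D\Psi=0$ and $\Psi\Phi=0$. Hence it is gauge equivalent to a static solution and $Q=J=0$. Moreover it is not $n$-symmetric for any $n\geq1$.
\end{Th}

\begin{Rem}
For $m_H\ge m_W/2$, Theorems \ref{Th1} and \ref{Th3} determine the frequencies of spinning sphalerons, except for the endpoints $\pm m_W$. For $m_H<m_W/2$ the range $\omega_*\le|\omega|\le m_W$ is left open. We do not prove that the minimizers are unique or that they depend continuously on $\omega$.
\end{Rem}

Below, $B_R(x)$ is a ball in $\R^3$, and the positive constants $C$ and $c$ may vary between occurrences. Integrals without a domain are over $\R^3$, unless we say otherwise.

\section{Variational setting}

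\subsection{Space and functional}

Let $\cC$ be the set of pairs $U=(A,\Phi)\in H^1_{\rm loc}$ with $E(U)<\infty$. The group $\cG=H^2_{\rm loc}(\R^3,U(2))$ consists of continuous maps and acts by
\[
u\cdot(A,\Phi,\Psi)=(uAu^{-1}-du\,u^{-1},\,u\Phi,\,u\Psi u^{-1}).
\]
We set $\cG_0=\{u\in\cG:u(0)=1\}$. A {\em finite energy solution} is a weak solution of \eqref{S} with $U\in\cC$, $\Psi\in H^1_{\rm loc}$ and $\cK_U(\Psi)<\infty$. Equivalently, it is a critical point of $E(U)-\cK_U(\Psi)$ with respect to compactly supported $H^1$ variations.

We use two theorems of Uhlenbeck, see \cite{Uh} and \cite[Theorem A$'$]{We}.
\begin{itemize}
\item[(U1)] If $B$ is a ball, $A\in H^1(B)$ and $\|F\|_{L^{3/2}(B)}$ is below a fixed constant, then after an $H^2$ gauge transformation $d^*A=0$ and $\|A\|_{H^1(B)}\le C\|F\|_{L^2(B)}$, with $C$ depending on the radius.
\item[(U2)] A sequence of $H^1_{\rm loc}$ connections on $\R^3$ with curvatures bounded in $L^2$ has a subsequence which, after gauge transformations in $\cG$, converges weakly in $H^1_{\rm loc}$.
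\end{itemize}

\begin{Prop}\label{pr:reg}
Given a finite energy solution and $\bar x\in\R^3$, there is $u\in\cG$ with $u(\bar x)=1$ which makes the solution real analytic on $\R^3$ and puts it in the radial gauge $(x-\bar x)_jA_j=0$.
\end{Prop}

\begin{proof}
On a small ball, in the gauge given by (U1), $y=(A,\Phi,\Psi)$ solves a system
\begin{equation}\label{ell}
\Delta y=P_3(y)+P_1(y)\n y,
\end{equation}
where $P_j$ is a polynomial of degree $j$. The right hand side is in $L^{3/2}$, so $y\in W^{1,3}_{\rm loc}$ and then $y\in W^{2,p}_{\rm loc}$ for all $p<3$. By iteration $y$ is smooth, and smooth solutions of analytic elliptic systems are analytic \cite{Mo}. The transition functions between these gauges solve $du=uA-A'u$, so they are analytic too. Parallel transport along the rays from $\bar x$ depends analytically on the endpoint, and it defines the required gauge.
\end{proof}

\subsection{Reduction argument on the Gauss law}

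For $U\in\cC$, let $\cB_U$ be the bilinear form associated with $\cK_U$. Let $H_U$ be the space of all $\Psi\in H^1_{\rm loc}(\R^3,\fu)$ with $\cK_U(\Psi)<\infty$ and frequency $0$.

\begin{Lem}\label{le:H}
$(H_U,\cB_U)$ is a Hilbert space, it embeds in $L^6$, and $C_0^\infty$ is dense in it.
\end{Lem}

\begin{proof}
Where $|\Phi|\ge1/2$ we have $|\Psi|\le C(|\Psi\Phi|+|\tr\Psi|)$, and the set $\{|\Phi|<1/2\}$ has finite measure. Hence, if $\Psi\in H_U$, the set $\{|\Psi|>t\}$ has finite measure for every $t>0$. Since $|\n|\Psi||\le|D\Psi|$, the Sobolev and Hardy inequalities give
\[
\|\Psi\|_6+\big\|\Psi/|x|\big\|_2\le C\|D\Psi\|_2 .
\]
Thus $H_U$ embeds in $L^6\cap H^1_{\rm loc}$ and is complete. Density follows by cutting off, with the help of the Hardy term, and mollifying.
\end{proof}

The next lemma contains the basic estimate.

\begin{Lem}\label{le:S}
Let $0<\omega_1<\omega_*$. There is a smooth bounded map $S:\CC^2\to\fu$ with $\tr S=i$ and $S(u\Phi)=uS(\Phi)u^{-1}$ for $u\in U(2)$, such that
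\begin{equation}\label{Sest}
\omega_1|S'(\Phi)\xi|\le|\xi|,\qquad\omega_1^2|S(\Phi)\Phi|^2\le V(\Phi)\qquad\hbox{for all }\Phi,\xi\in\CC^2.
\end{equation}
\end{Lem}

\begin{proof}
Take $0<\eps<\omega_*/m_W$ with $\omega_1\eps\le m_H(1-\eps^2)$. Since $\omega_1<\omega_*$, there is a smooth $h:[0,\infty)\to[0,1]$, vanishing near $0$, such that
\[
0\le h'\le\frac{m_W}{\omega_1},\qquad h(\rho)\ge\min\Big\{1,\frac{m_W\rho}{\omega_*}\Big\}\quad\hbox{for }\rho\ge\eps .
\]
With $\rho=|\Phi|$, we define
\[
S(\Phi)=\frac i2+i\,h(\rho)\Big(\frac12-\frac{\Phi\Phi^*}{\rho^2}\Big).
\]
By equivariance it is enough to check \eqref{Sest} at $\Phi=(0,\rho)$, $\rho>0$. There
\[
S'(\Phi)\xi=\frac i2h'\re\xi_2\begin{pmatrix}1&0\\0&-1\end{pmatrix}-\frac{ih}\rho\begin{pmatrix}0&\xi_1\\\bar\xi_1&0\end{pmatrix},
\]
so that
\[
|S'(\Phi)\xi|^2=\frac1{m_W^2}\Big(\frac{h'^2}4(\re\xi_2)^2+\frac{h^2}{\rho^2}|\xi_1|^2\Big)\le\frac{|\xi|^2}{\omega_1^2}.
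\]
Moreover $S(\Phi)\Phi=\frac i2(1-h)\Phi$, so the second inequality means $\omega_1\rho(1-h)\le m_H|1-\rho^2|$. This is clear for $\rho\le\eps$ and for $\rho\ge\omega_*/m_W$. For the other values put $\bar m=\min\{m_H,m_W/2\}$. Then $\omega_*^2=4\bar m(m_W-\bar m)$, hence $\omega_*\rho\le\bar m+(m_W-\bar m)\rho^2$, and
\[
\omega_1\rho(1-h)\le\omega_*\rho-m_W\rho^2\le\bar m(1-\rho^2).\qedhere
\]
\end{proof}

\begin{Lem}\label{le:K}
For every $U\in\cC$ the Gauss law has a unique solution $\Psi_U$ with $\cK_U(\Psi_U)<\infty$ and frequency $1$. It minimizes $\cK_U$ among the fields of frequency $1$, and
\begin{equation}\label{orth}
\cB_U(\Psi_U,\chi)=0\quad\hbox{for all }\chi\in H_U.
\end{equation}
The number $K(U):=\cK_U(\Psi_U)$ satisfies
\begin{equation}\label{KE}
\omega_*^2K(U)\le E(U).
\end{equation}
For each $R>0$, the map $\xi\in H^1_0(B_R(0))\mapsto K(U+\xi)$ is smooth near $0$, and its differential at $0$ is that of $\xi\mapsto\cK_{U+\xi}(\Psi_U)$.
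\end{Lem}

\begin{proof}
By equivariance $D(S(\Phi))=S'(\Phi)D\Phi$, so \eqref{Sest} gives $\omega_1^2\cK_U(S(\Phi))\le E(U)$. The fields of frequency $1$ therefore form the affine space $S(\Phi)+H_U$. By Lemma \ref{le:H}, $\cK_U$ has a unique minimizer on it. This minimizer is characterized by \eqref{orth}, which by density is equivalent to the Gauss law. Letting $\omega_1\to\omega_*$ we get \eqref{KE}.

A compactly supported $\xi$ does not change this affine space, and $\cK_{U+\xi}(\Psi_U+\chi)$ is a continuous polynomial in $(\xi,\chi)\in H_0^1(B_R(0))\times H_U$. Its Hessian in $\chi$ at $\xi=0$ is $2\cB_U$. The Implicit Function Theorem and \eqref{orth} give the last claim.
\end{proof}

Thus every finite energy solution with frequency $\omega$ has $\Psi=\omega\Psi_U$. Such solutions correspond to the critical points of the {\em reduced functional}
\[
\cJ_\omega(U)=E(U)-\omega^2K(U),\qquad U\in\cC .
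\]

\begin{Lem}\label{le:lsc}
Let $|\omega|<\omega_*$. If $U_k,U\in\cC$ and $U_k\rightharpoonup U$ in $H^1_{\rm loc}$, then $\cJ_\omega(U)\le\liminf_k\cJ_\omega(U_k)$.
\end{Lem}

\begin{proof}
Take $S$ from Lemma \ref{le:S} with $\omega_1>|\omega|$. By \eqref{Sest}, we have $|\xi|^2-\omega^2|S'(\Phi)\xi|^2=|M(\Phi)\xi|^2$ for a bounded continuous real matrix $M$, and $\widetilde V(\Phi):=V(\Phi)-\omega^2|S(\Phi)\Phi|^2\ge0$. Hence
\begin{equation}\label{split}
\cJ_\omega(U)=\int\big(|F|^2+|M(\Phi)D\Phi|^2+\widetilde V(\Phi)\big)+\omega^2G(U),
\end{equation}
where, by Lemmas \ref{le:H} and \ref{le:K},
\[
G(U)=\cK_U(S(\Phi))-K(U)=\sup_{\chi\in C_0^\infty}\big[-2\cB_U(S(\Phi),\chi)-\cK_U(\chi)\big].
\]
We may assume that $U_k\to U$ in $L^4_{\rm loc}$ and a.e. Then $F$, $M(\Phi)D\Phi$ and $S'(\Phi)D\Phi$, evaluated at $U_k$, converge weakly in $L^2_{\rm loc}$ to their values at $U$. Together with Fatou's Lemma, this shows that the integral in \eqref{split} is lower semicontinuous. For fixed $\chi$ the bracket defining $G$ converges, so $G$ is lower semicontinuous too.
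\end{proof}

\subsection{Symmetries and natural constraint}

Both $E$ and $K$ are invariant under $\cG$ and $\Gamma$. Complex conjugation reverses the frequency, but this is harmless since $\cK_U$ is even. It is convenient to impose the symmetry only up to gauge, so we set
\[
\cC_n=\{U\in\cC:\hbox{for every }\gamma\in\Gamma\hbox{ there is }u_\gamma\in\cG_0\hbox{ with }u_\gamma\cdot\gamma\cdot U=U\}.
\]
This set is invariant under $\cG_0$. To see that it is not empty, let $\Phi_\infty$ be the unit vector in the direction of $((x_1+ix_2)^n,x_3|x|^{n-1})$. Let $A_\infty$ be the unique $\mathfrak{su}(2)$-connection on $\R^3\setminus\{0\}$ for which $\Phi_\infty$ is parallel. If $\zeta$ is a smooth radial function, equal to $0$ near the origin and to $1$ near infinity, then $(\zeta A_\infty,\zeta\Phi_\infty)$ is $n$-symmetric and has finite energy.

\begin{Lem}\label{le:comp}
If $U_k\in\cC_n$ and $E(U_k)$ is bounded, then, up to a subsequence and to gauge transformations in $\cG_0$, we have $U_k\rightharpoonup U$ in $H^1_{\rm loc}$ with $U\in\cC_n$.
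\end{Lem}

\begin{proof}
Apply (U2). Multiplying the gauge transformations by constant matrices, and passing to a further subsequence, we may take them in $\cG_0$. The fields $\Phi_k$ are bounded in $L^4_{\rm loc}$ because of the potential. Since $\n\Phi=D\Phi-A\Phi$, they are bounded in $H^1_{\rm loc}$. Thus we may assume $U_k\rightharpoonup U$, and $E(U)<\infty$.

Fix $\gamma\in\Gamma$ and let $u_k\in\cG_0$ satisfy $u_k\cdot\gamma\cdot U_k=U_k$. Then $du_k=u_kA_k'-A_ku_k$, where $A'_k$ is the connection of $\gamma\cdot U_k$. So $u_k$ is bounded in $W^{1,6}_{\rm loc}$, and then in $H^2_{\rm loc}$. A subsequence converges weakly in $H^2_{\rm loc}$ and locally uniformly to some $u_\gamma\in\cG_0$, and $u_\gamma\cdot\gamma\cdot U=U$.
\end{proof}

The following is a form of the principle of symmetric criticality \cite{Pa}.

\begin{Lem}\label{le:nat}
Let $U\in\cC_n$ and $\omega\in\R$. Suppose that $\cJ_\omega'(U)[\xi]=0$ for every compactly supported $\xi\in H^1$ with $U+\R\xi\subset\cC_n$. Then $(U,\omega\Psi_U)$ solves \eqref{S}. After a gauge transformation in $\cG_0$ it is analytic and $n$-symmetric.
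\end{Lem}

\begin{proof}
Give the space $H^1_0(B_R(0))$ of variations the equivalent norm $(\|D\xi\|_2^2+\|\xi\|_2^2)^{1/2}$, where $D$ is the full covariant derivative defined by $U$. Let $\xi$ be the gradient of $\cJ_\omega$ at $U$ in this space. For each $\gamma$, the affine map $U'\mapsto u_\gamma\cdot\gamma\cdot U'$ fixes $U$ and preserves $\cJ_\omega$, and its linear part is orthogonal. Hence the linear part fixes $\xi$. It follows that $U+\R\xi\subset\cC_n$, so $\|\xi\|^2=\cJ'_\omega(U)[\xi]=0$. Since $R$ is arbitrary, we have a solution.

Now use Proposition \ref{pr:reg} with $\bar x=0$. Both $U$ and $\gamma\cdot U$ are then in the radial gauge, so $u_\gamma$ is constant along rays. Therefore $u_\gamma=1$.
\end{proof}

\subsection{The far field}\label{ss:far}

In this subsection $(A,\Phi,\Psi)$ is any smooth finite energy solution, with frequency $\omega\in\R$. Let $\epsilon(x)^2$ be its energy in $B_1(x)$, so that $\epsilon\in L^2$ and $\epsilon\to0$ at infinity. Since $\Psi-\omega S(\Phi)\in L^6$, both $\Phi$ and $\Psi$ are bounded in $L^4(B_1(x))$, uniformly in $x$.

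For $|x|$ large we use the gauge (U1) on $B_1(x)$. In this ball $\|A\|_{H^1}+\|\n\Phi\|_2+\|\n\Psi\|_2\le C\epsilon(x)$. By the Poincar\'e inequality and the energy bound, there is a constant triple $y_0=(0,\Phi_0,\Psi_0)$, bounded uniformly in $x$, with $|\Phi_0|=1$ and $\Psi_0\Phi_0=0$, whose $H^1$ distance from $y=(A,\Phi,\Psi)$ is at most $C\epsilon(x)$. Since $y_0$ also solves \eqref{ell}, the bootstrap of Proposition \ref{pr:reg} applied to the difference gives
\begin{equation}\label{close}
\|y-y_0\|_{C^j(B_{1/2}(x))}\le C_j\,\epsilon(x)\qquad\hbox{for all }j.
\end{equation}

In particular $|\Phi|\to1$, and outside a ball we can pass to the {\em unitary gauge} $\Phi=(0,\rho)$, with $\rho=1+\eta>0$. We write
\[
A_\mu=a_\mu T+X_\mu,\qquad X_\mu=z_\mu N+\widehat w_\mu,\qquad
\widehat w=\begin{pmatrix}0&w\\-\bar w&0\end{pmatrix},
\]
where $T=i\diag(1,0)$, $N=i\diag(c_0,1)$ and $c_0=(g'^2-g^2)/(g^2+g'^2)$. This splitting is orthogonal:
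\[
|aT+zN+\widehat w|^2=\frac{a^2}{2e^2}+\frac{z^2}{m_Z^2}+\frac{|w|^2}{m_W^2}.
\]
Let $f=da$ be the electromagnetic field and let $v=(w_\mu,z_\mu,\eta)$ be the massive fields. The symbol $|\cdot|$ always denotes the Euclidean norm of the components. We let $\n_\mu$ act as $\de_\mu+ia_\mu$ on $w$ and as $\de_\mu$ on $z$ and $\eta$, and we put $\Delta_a=\sum_{k=1}^3\n_k^2$. Thus $\n_0w=ia_0w$.

Two unitary gauges differ by a map $e^{\alpha(x)T}$, which leaves $f$, $a_0$ and $|\n^jv|$ unchanged. So \eqref{close} and the definition of $\omega$ imply
\begin{equation}\label{small}
|\n^jv|+|\de^jf|\le C_j\,\epsilon(x),\qquad a_0\to-\omega .
\end{equation}
We say that a coefficient is {\em vanishing} if it tends to $0$ at infinity with all its covariant derivatives. Finally we set $\sigma(x)=\|v\|_{L^2(B_1(x))}$.

\begin{Lem}\label{le:far}
The following hold for $|x|$ large.
\begin{itemize}
\item[(i)] $\n^\mu w_\mu=b^\mu w_\mu$ with $b^\mu$ vanishing.
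\item[(ii)] $\Delta_av=\diag(m_W^2-\omega^2,m_Z^2,m_H^2)\,v+b'v+b''\n v$ with $b'$ and $b''$ vanishing. Moreover $|\n^jv|\le C_j\sigma$ for all $j$.
\item[(iii)] $(\Delta-m_Z^2)z$, $(\Delta-m_H^2)\eta$ and $\de^\mu f_{\mu\nu}$ are $O(\sigma^2)$, and so are their derivatives.
\item[(iv)] $|(\Delta_a+a_0^2-m_W^2)w|\le C\big(|f|+|w|^2+\sum_{j\le2}|\de^j(z,\eta)|\big)(|w|+|\n w|)$.
\end{itemize}
\end{Lem}

\begin{proof}
Since $D_\mu\Phi=(\rho w_\mu,\de_\mu\rho+i\rho z_\mu)$, the second equation in \eqref{WS} is equivalent to
\begin{gather}
\n^\mu w_\mu=-\big(2\de^\mu\log\rho+i(1+c_0)z^\mu\big)w_\mu,\qquad\de^\mu z_\mu=-2z_\mu\de^\mu\log\rho,\label{lor}\\
\Delta\eta=\frac{m_H^2}2(\rho^2-1)\rho+\rho(\bar w_\mu w^\mu+z_\mu z^\mu).\label{hig}
\end{gather}
This proves (i). We have $F_{\mu\nu}=f_{\mu\nu}T+\n_\mu X_\nu-\n_\nu X_\mu+[X_\mu,X_\nu]$, and the first equation in \eqref{WS} reads
\[
\de^\mu f_{\mu\nu}T+\n^\mu(\n_\mu X_\nu-\n_\nu X_\mu)+\n^\mu[X_\mu,X_\nu]+[X^\mu,F_{\mu\nu}]
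=\rho^2(m_Z^2z_\nu N+m_W^2\widehat w_\nu).
\]
In $\n^\mu\n_\nu X_\mu$ we commute the derivatives, which produces a term of type $fw$, and we insert \eqref{lor}.

The off-diagonal part of the resulting equation is odd in $w$. It expresses $(\n^\mu\n_\mu-m_W^2)w$ through terms of the types
\[
fw,\quad z\n w,\quad w\,\de z,\quad zzw,\quad ww\bar w,\quad(\rho^2-1)w,\quad\n(b^\mu w_\mu).
\]
Since $\n^\mu\n_\mu w=(\Delta_a+a_0^2)w$, this gives (iv). The diagonal part and \eqref{hig} express the three quantities in (iii) through terms which do not contain $f$ and are at least quadratic in $v$ and its derivatives, with one factor $v$ or $\n v$. By \eqref{small} we obtain the system in (ii). By \eqref{close}, on balls of fixed radius there is a unitary gauge in which $a$ is bounded with all its derivatives. Interior estimates for this linear system then give $|\n^jv|\le C_j\sigma$, and (iii) follows.
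\end{proof}

We shall also need a representation of $f$. Multiply $a$ by a cut-off function equal to $1$ near infinity, so that it is defined on $\R^3$. Then $\mathbf E=-\n a_0$ and $\mathbf B=\curl(a_1,a_2,a_3)$ are in $L^2$. By (iii), $j_0=\dv\mathbf E$ and $\mathbf j=\curl\mathbf B$ are $O(\sigma^2)$ at infinity, so they belong to $L^1\cap L^\infty$. Since harmonic functions in $L^2(\R^3)$ vanish,
\begin{equation}\label{BS}
\mathbf E(x)=\int j_0(x')\frac{x-x'}{4\pi|x-x'|^3}\,dx',\qquad
\mathbf B(x)=\int\mathbf j(x')\times\frac{x-x'}{4\pi|x-x'|^3}\,dx'.
\end{equation}

\section{Minimizing at fixed frequency}

We first show that a symmetric solution with $\omega\ne0$ cannot be a static one written in another gauge.

\begin{Lem}\label{le:pos}
Every $n$-symmetric finite energy solution satisfies $K(U)>0$.
\end{Lem}

\begin{proof}
By Lemma \ref{le:nat} we may assume that $U$ is smooth, $n$-symmetric and in the radial gauge centred at $0$. Suppose that $K(U)=0$. Then $D\Psi_U=0$, so in this gauge $\Psi_U$ is a constant matrix, with trace $i$. Since $\Psi_U\Phi=0$, all values of $\Phi$ lie in one complex line. By symmetry, $\Phi_1=0$ on the $x_3$-axis and $\Phi_2=0$ on the plane $x_3=0$. As $|\Phi|\to1$ at infinity, $\Phi$ takes two linearly independent values, which is a contradiction.
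\end{proof}

\begin{Lem}\label{le:Q}
Every finite energy solution with $0<|\omega|<m_W$ has the decay stated in Theorem \ref{Th1}, and $Q=2e\omega K(U)$.
\end{Lem}

\begin{proof}
The diagonal matrix in Lemma \ref{le:far}(ii) is positive. Hence, for some $\nu>0$ and $|x|$ large,
\[
\Delta|v|^2=2\sum_k|\n_kv|^2+2\langle v,\Delta_av\rangle\ge\nu^2|v|^2 .
\]
By the maximum principle $v$ decays exponentially. Then so do its derivatives, $j_0$ and $\mathbf j$. Since $\dv\mathbf j=0$ we have $\int\mathbf j=0$. With $Q:=e^{-1}\int j_0$, formula \eqref{BS} gives
\[
\mathbf E=\frac{eQ\,x}{4\pi|x|^3}+O(|x|^{-3}),\qquad\mathbf B=O(|x|^{-3}).
\]
Up to exponentially small terms, $\Psi=-a_0T$ and $F_{\mu\nu}=f_{\mu\nu}T$. This proves the decay and the expansion in \eqref{QJ}. Finally, the Gauss law gives $\frac12\Delta|\Psi|^2=|D\Psi|^2+|\Psi\Phi|^2$. Integrating over large balls and using $|T|^2=1/(2e^2)$, we obtain $\omega^2K(U)=\omega Q/(2e)$.
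\end{proof}

\begin{Lem}\label{le:J}
Every $n$-symmetric finite energy solution with $0<|\omega|<m_W$ has $J=2n\omega K(U)$.
\end{Lem}

\begin{proof}
We may again assume that the solution is smooth. Consider the azimuthal potential
\[
\Xi=\vartheta_jA_j+nT .
\]
Rotational symmetry means that $\vartheta_j\de_j\Phi=nT\Phi$ and that the Lie derivative of $A$ along $\vartheta$ is $n[T,A]$. Therefore
\[
\vartheta_jD_j\Phi=\Xi\Phi,\qquad\vartheta_jF_{jk}=-D_k\Xi .
\]
By Lemma \ref{le:Q}, $\cK_U(\Xi)<\infty$ and $\n\tr\Xi=O(|x|^{-2})$. Since $\tr\Xi=in$ on the $x_3$-axis, integration along meridians gives $\tr\Xi=in+O(|x|^{-1})$. Thus $\Xi$ has frequency $n$, that is, $\Xi-n\Psi_U\in H_U$.

Now $F_{0k}=D_k\Psi$ and $D_0\Phi=-\Psi\Phi$. So the integral in \eqref{QJ} converges absolutely and, by \eqref{orth},
\[
J=2\cB_U(\omega\Psi_U,\Xi)=2n\omega\,\cB_U(\Psi_U,\Psi_U)=2n\omega K(U).\qedhere
\]
\end{proof}

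\begin{proof}[Proof of Theorem \ref{Th1}]
By \eqref{KE}, $\cJ_\omega\ge(1-\omega^2/\omega_*^2)E$. Hence $E$ is bounded along a minimizing sequence for $\cJ_\omega$ on $\cC_n$. By Lemmas \ref{le:comp} and \ref{le:lsc} the infimum is attained at some $U\in\cC_n$. By Lemma \ref{le:nat}, in a suitable gauge $(U,\omega\Psi_U)$ is an analytic $n$-symmetric solution. The action of any $n$-symmetric solution with frequency $\omega$ is a value of $\cJ_\omega$ on $\cC_n$, so ours has least action. The remaining statements follow from Lemmas \ref{le:pos}, \ref{le:Q} and \ref{le:J}.
\end{proof}

\section{Minimizing at fixed angular momentum}

The minimization above applies also to $\cJ_0=E$. Let $U_0$ minimize $E$ on $\cC_n$. By Lemmas \ref{le:nat} and \ref{le:pos}, $K_0:=K(U_0)>0$. We prove Theorem \ref{Th2} with
\[
J_n=2n\,\omega_*K_0 .
\]

\begin{proof}[Proof of Theorem \ref{Th2}]
Since $\Psi\mapsto-\Psi$ reverses $J$, we may assume $J>0$. Put $\ell=J/n$ and $\omega_1=\ell/(2K_0)<\omega_*$. Define
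\[
\phi(K)=\max_{0\le\omega\le\omega_1}(\omega\ell-\omega^2K),\qquad
\widetilde\cH=E+\phi(K),\qquad\cH=E+\frac{\ell^2}{4K},
\]
with $\cH=+\infty$ where $K=0$. The function $\phi$ is strictly decreasing. Moreover $E\le\widetilde\cH\le\cH$, and $\widetilde\cH=\cH$ where $K\ge K_0$.

Since $\widetilde\cH=\max_{0\le\omega\le\omega_1}(\cJ_\omega+\omega\ell)$, it is lower semicontinuous by Lemma \ref{le:lsc}. By Lemma \ref{le:comp} it has a minimizer $U\in\cC_n$. From $\widetilde\cH(U)\le\widetilde\cH(U_0)$ and $E(U)\ge E(U_0)$ we get $\phi(K(U))\le\phi(K_0)$, that is, $K(U)\ge K_0$. Hence $U$ minimizes $\cH$ on $\cC_n$.

Let $\omega=\ell/(2K(U))\in(0,\omega_1]$. Then $\cH'(U)=\cJ'_\omega(U)$, so Lemma \ref{le:nat} gives an $n$-symmetric solution. By Lemmas \ref{le:Q} and \ref{le:J} it has angular momentum $J$ and charge $eJ/n$. Finally, let $(U',\omega'\Psi_{U'})$ be any $n$-symmetric solution with angular momentum $J$ and $|\omega'|<m_W$. By Lemma \ref{le:J} its energy is $E(U')+\omega'^2K(U')=\cH(U')\ge\cH(U)$.
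\end{proof}

\section{Frequencies above the $W$ mass}

In this section we consider a finite energy solution with $k^2:=\omega^2-m_W^2>0$. We use the notation of Subsection \ref{ss:far} and write $s=|x|$. We want to apply a theorem of Kato type \cite{Ka} to $w$. The coefficients of its equation depend on the solution, so we first need some decay. We get it from a virial identity, in which the long range electromagnetic field has a favourable sign. For scalar wave equations, virial and commutator methods were used to constrain frequencies in \cite{PS}.

\begin{Lem}\label{le:vir}
The function $|x||v|^2$ is integrable near infinity.
\end{Lem}

\begin{proof}
The stress tensor
\[
\Theta_{ij}=2\langle F_{i\mu},F_j{}^\mu\rangle+2\langle D_i\Phi,D_j\Phi\rangle+\delta_{ij}\mathcal L
\]
is integrable. It is divergence free, because momentum is conserved and the fields do not depend on time. For $L\ge1$ let $\lambda(s)=s/(1+s/L)$, and let $H$ be the gradient of the vector field $\frac xs\int_0^s\lambda$. Its eigenvalues are $\lambda$ and, twice, $s^{-1}\int_0^s\lambda$. Since $\lambda$ is increasing and concave,
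\begin{equation}\label{Hest}
\frac\lambda2\le H\le\lambda,\qquad\tr H\ge2\lambda,\qquad|\n H|+|\n\lambda|\le\frac{C\lambda}s .
\end{equation}
The vector field grows at most linearly, so a cut-off argument gives
\begin{equation}\label{vir}
\int H_{ij}\Theta_{ij}=0 .
\end{equation}

Fix an exterior domain $\Omega=\{s>R_0\}$ on which Lemma \ref{le:far} holds. Write $P\simeq P'$ if $P-P'=\dv Y+o(1)\sigma^2$ in $\Omega$, with $|Y|\le C\sigma^2$ and $o(1)\to0$ at infinity. Call a quantity {\em negligible} if, for each $\eps>0$, its modulus is at most $\eps\int_\Omega\lambda|v|^2+C_\eps$, with $C_\eps$ independent of $L$. We have $\int_\Omega\lambda\sigma^2\le C\int_\Omega\lambda|v|^2+C$. So, by \eqref{Hest} and integration by parts, $P\simeq0$ implies that $\int_\Omega H_{ij}P$ and $\int_\Omega\lambda P$ are negligible.

In $\Omega$ we have $\Theta=\Theta^f+\Theta^w+\Theta^0+o(1)\sigma^2$. Here $\Theta^0$ is quadratic in $z$, $\eta$ and their first derivatives and, with $w_{\mu\nu}=\n_\mu w_\nu-\n_\nu w_\mu$,
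\begin{align*}
\Theta^f_{ij}&=\frac1{2e^2}\big[(|\mathbf E|^2+|\mathbf B|^2)\delta_{ij}-2\mathbf E_i\mathbf E_j-2\mathbf B_i\mathbf B_j\big],\\
\Theta^w_{ij}&=2\re\Big(\frac{\overline{w_{i\mu}}\,w_j{}^\mu}{m_W^2}+\bar w_iw_j\Big)
-\delta_{ij}\Big(\frac{\overline{w_{\mu\nu}}\,w^{\mu\nu}}{2m_W^2}+\bar w_\mu w^\mu\Big).
\end{align*}
By \eqref{Hest}, $\tr H-2H\ge0$, and hence $H_{ij}\Theta^f_{ij}\ge0$. By Lemma \ref{le:far}(ii),
\begin{equation}\label{neu}
|\de z|^2+m_Z^2|z|^2+|\de\eta|^2+m_H^2\eta^2\simeq0,
\end{equation}
so $\int_\Omega H_{ij}\Theta^0_{ij}$ is negligible.

It remains to treat $\Theta^w$. In a sesquilinear expression in $w$ and its derivatives we may, modulo $\simeq$, commute derivatives and move $\n_\mu$ from one factor to the other with a change of sign. This includes $\n_0=ia_0$. By Lemma \ref{le:far} and \eqref{small} we may also replace $\n^\mu w_\mu$ by $0$, $\n^\mu\n_\mu$ by $m_W^2$, and $\n_0$ by $-i\omega$. We get
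\[
\overline{w_{i\mu}}\,w_j{}^\mu\simeq\overline{\n_iw_\mu}\,\n_jw^\mu-m_W^2\bar w_iw_j,\qquad
\overline{w_{\mu\nu}}\,w^{\mu\nu}\simeq-2m_W^2\bar w_\mu w^\mu .
\]
Let $\bw=(w_1,w_2,w_3)$, and take its divergence and curl with respect to $\n$. The same rules give
\[
\omega^2\,\overline{\n_iw_0}\,\n_jw_0\simeq\overline{\n_i\dv\bw}\;\n_j\dv\bw
\simeq k^2\,\overline{\n_i\bw}\cdot\n_j\bw-\overline{\n_i\curl\bw}\cdot\n_j\curl\bw .
\]
Therefore
\[
\Theta^w_{ij}\simeq\frac2{m_W^2}\re\big(\overline{\n_iw_\mu}\,\n_jw^\mu\big)
\simeq\frac2{\omega^2}\re\Big(\overline{\n_i\bw}\cdot\n_j\bw+\frac1{m_W^2}\overline{\n_i\curl\bw}\cdot\n_j\curl\bw\Big).
\]
The contraction of the last expression with $H$ is at least $\omega^{-2}\lambda\sum_i|\n_i\bw|^2$. The part of \eqref{vir} outside $\Omega$ is bounded uniformly in $L$. We conclude that $\int_\Omega\lambda\sum_i|\n_i\bw|^2$ is negligible.

Finally, $k^2|\bw|^2\simeq\sum_i|\n_i\bw|^2$ and $\omega^2|w_0|^2\simeq|\dv\bw|^2\le3\sum_i|\n_i\bw|^2$. Together with \eqref{neu}, this shows that $\int_\Omega\lambda|v|^2$ is itself negligible. It is finite, since $\lambda\le L$, and so it is bounded independently of $L$. We let $L\to\infty$.
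\end{proof}

The next lemma is a version, for systems of differential inequalities, of classical results on the absence of positive eigenvalues \cite{IU,Ka}. We include a proof, which follows the two step scheme of \cite{FH}.

\begin{Lem}\label{le:kato}
Outside a ball, let $\mathbf a$ be a smooth real vector field, $\n=\de+i\mathbf a$, and let $q$ be a smooth real function. Assume that $q\to k^2>0$ and $|\de q|+|\curl\mathbf a|=o(1/s)$. Let $w$ be a smooth vector valued function such that $s(|w|^2+|\n w|^2)$ is integrable and
\[
|(\Delta_a+q)w|\le o(1/s)(|w|+|\n w|).
\]
Then $w=0$ near infinity.
\end{Lem}

\begin{proof}
After a gauge transformation $\mathbf a$ has no radial component. Let $\tau=\log s$ and denote $\de_\tau$ by a prime. Norms and integrals without $dx$ refer to the cylinder $\R\times\mathbb S^2$. Let $\n_S$ and $\Delta_S$ be the magnetic gradient and Laplacian on $\mathbb S^2$, and put $|\mathsf Dy|^2=|y'|^2+|\n_Sy|^2$. We work in $\{s>R\}$, and $\eps$ denotes constants which tend to $0$ as $R\to\infty$. The commutator $[\de_\tau,\n_S]$ is a multiplication operator, bounded by $s^2|\curl\mathbf a|\le\eps s$.

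For $\beta,L\ge1$ and $0<\delta\le1$ we use the two weights
\[
{\rm(I)}\quad\psi=\frac\tau2+\beta\int_0^s\Big(1+\frac tL\Big)^{-1-\delta}dt,
\qquad\qquad{\rm(II)}\quad\psi=\beta s .
\]
In both cases $p=\psi'$ satisfies $p\ge1/2$ and $|p'|+|p'''|\le Cp$, with an absolute constant. If $y=e^\psi s^{1/2}w$, then $e^\psi s^{5/2}(\Delta_a+q)w=\mathsf Py$, where $\mathsf P=\mathsf P_++\mathsf P_-$ and
\[
\mathsf P_+=\de_\tau^2+\Delta_S+p^2-\tfrac14+s^2q,\qquad\mathsf P_-=-2p\,\de_\tau-p'.
\]

\smallskip
{\em Step 1: a Carleman estimate.} Let $y$ be any smooth function with compact support in $\{s>R\}$. Put $\kappa=ps/(p+s)\ge1/3$ and
\[
\cN(y)=\int\kappa\big(|\mathsf Dy|^2+(p+s)^2|y|^2\big).
\]
Multiplying $\mathsf P_+y$ by $\kappa\bar y$, and using $|\kappa'|\le C\kappa$ and $\kappa\le(p+s)^2$, we find
\begin{equation}\label{grad}
\cN(y)\le C\|\mathsf P_+y\|^2+C\int ps(p+s)|y|^2 .
\end{equation}
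Integration by parts gives
\[
2\langle\mathsf P_+y,\mathsf P_-y\rangle\ge4\int p'\big(|y'|^2+p^2|y|^2\big)+\int\big(2p(s^2q)'-p'''\big)|y|^2-4\eps\int ps\,|\n_Sy||y| .
\]
Since $(s^2q)'=(2k^2+o(1))s^2$, for $R$ large we obtain
\begin{equation}\label{com}
\|\mathsf Py\|^2\ge\|\mathsf P_+y\|^2+4\int p'\big(|y'|^2+p^2|y|^2\big)+k^2\int ps^2|y|^2-2\eps\,\cN(y).
\end{equation}
We claim that
\begin{equation}\label{carl}
\|\mathsf Py\|^2\ge c\,\cN(y).
\end{equation}
For the weight (II) we have $p'=p\ge s$. So \eqref{carl} follows from \eqref{grad} and \eqref{com}, with $c$ and $R$ independent of $\beta$. For the weight (I) we have $p+s\le(\beta+2)s$ and $p'\ge-\delta p\ge-\delta(\beta+2)\kappa$. The term containing $p'$ in \eqref{com} is then at least $-4\delta(\beta+2)\cN(y)$. By \eqref{grad}, the first and third terms together are at least $c_\beta\cN(y)$. Hence \eqref{carl} holds for $\delta$ small and $R$ large, with $c,\delta,R$ depending on $\beta$ but not on $L$.

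\smallskip
{\em Step 2: conclusion.} For $y=e^\psi s^{1/2}w$ the differential inequality gives
\[
|\mathsf Py|\le\eps\big(|\mathsf Dy|+(p+s)|y|\big).
\]
Apply \eqref{carl} to $\chi y$, where the radial function $\chi$ increases from $0$ to $1$ on $R<s<R+1$ and returns to $0$ on $\tau_1<\tau<\tau_1+1$. For $R$ large the terms containing $\eps$ are absorbed. What remains is bounded by $C\int(|y'|^2+p^2|y|^2)$, taken over the two transition regions. In both cases $p/s$ is bounded. So the outer contribution tends to $0$ as $\tau_1\to\infty$, provided that $e^\psi(|w|+|\n w|)\in L^2(dx)$. Under this condition we get
\begin{equation}\label{fin}
\int_{s>R+1}e^{2\psi}(|w|^2+|\n w|^2)\,dx\le C\beta^2\int_{R<s<R+1}e^{2\psi}(|w|^2+|\n w|^2)\,dx,
\end{equation}
where $C$ depends only on $c$ and $R$.

The condition holds for the weight (I), because $e^{2\psi}/s$ is bounded. Letting $L\to\infty$ in \eqref{fin}, we find that $e^{\beta s}(|w|+|\n w|)\in L^2(dx)$ for every $\beta$. Hence \eqref{fin} holds for the weight (II), with $R$ and $C$ independent of $\beta$. Letting $\beta\to\infty$, we obtain $w=0$ for $s>R+1$.
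\end{proof}

\begin{proof}[Proof of Theorem \ref{Th3}]
By Lemma \ref{le:vir}, $s\sigma^2$ is integrable near infinity and tends to $0$. In particular $|w|^2=o(1/s)$, and $s(|w|^2+|\n w|^2)$ is integrable. We cut off $z$ and $\eta$ near the origin and write them as Yukawa potentials of the sources in Lemma \ref{le:far}(iii). This gives $\de^j(z,\eta)=o(1/s)$ for every $j$. By \eqref{BS}, for $|x|$ large,
\[
|f(x)|\le\frac C{|x|^2}+C\sup_{|x'|\ge|x|/2}\sigma^2+C\int_{|x'|\ge|x|/2}\sigma^2=o(1/s).
\]
In view of Lemma \ref{le:far}(iv), Lemma \ref{le:kato} applies with $q=a_0^2-m_W^2$. So $w=0$ near infinity.

Thus, near a distant point $\bar x$, the $\fu$-valued field $\Sigma$ which equals $T$ in the unitary gauge satisfies $D\Sigma=0$, $\Sigma\Phi=0$ and $\tr\Sigma=i$. We pass to the gauge of Proposition \ref{pr:reg} centred at $\bar x$. There $\Sigma$ is a constant matrix, and $[A,\Sigma]=0$ and $\Sigma\Phi=0$ near $\bar x$. By analyticity these identities hold on all of $\R^3$. So the constant field $\Sigma$ has frequency $1$ and $\cK_U(\Sigma)=0$, whence $K(U)=0$.

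It follows that $\cK_U(\Psi)=\omega^2K(U)=0$, that is, $D\Psi=0$ and $\Psi\Phi=0$. Then $Q=J=0$, and the gauge transformation $e^{-x_0\Psi}$ removes $A_0$ without changing $(A,\Phi)$. By Lemma \ref{le:pos} the solution is not $n$-symmetric.
\end{proof}

\end{document}
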